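# A short proof of Ooto's theorem on the Diophantine exponents of algebraic Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ooto proved that every rational $w>2d-1$ is the common value of $w_1,w_1^*,\dots,w_d,w_d^*$ for Laurent series of Class IA of degree $p^k+1$, for infinitely many $k$. We give a short, self-contained proof that works for every $k$ above an explicit bound. The main observation is that adding $T$ to the partial quotients forces the algebraic degree to be maximal. The degrees of the partial quotients can then be given by a one-line formula.

## 1. Introduction

Let $q$ be a power of a prime $p$, and put $A=\mathbb F_q[T]$, $K=\mathbb F_q(T)$ and $K_\infty=\mathbb F_q((T^{-1}))$. The absolute value with $|T|=q$ extends uniquely to an algebraic closure $\overline{K_\infty}$. The height $H(f)$ of $f\in A[X]$ is the largest absolute value of its coefficients. The height of an element algebraic over $K$ is that of its primitive minimal polynomial in $A[X]$.

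For $\xi\in K_\infty$, the exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the real numbers $\omega$ for which, respectively,
$$0<|f(\xi)|\le H(f)^{-\omega},\qquad 0<|\xi-\alpha|\le H(\alpha)^{-\omega-1}$$
has infinitely many solutions $f\in A[X]$, or $\alpha\in\overline K$, of degree at most $n$. A series $\xi\in K_\infty\setminus K$ is of *Class IA* if
$$\xi=\frac{R\xi^{p^k}+S}{U\xi^{p^k}+V}$$
for some $k\ge0$ and $R,S,U,V\in A$ with $RV-SU\in\mathbb F_q^\times$.

### Known results

Mahler [5] showed that Liouville's bound $w_1(\xi)\le\deg\xi-1$ holds in $K_\infty$ and can be attained. Let $r$ be a power of $p$. Schmidt [7] and Thakur [8] showed that every rational $w\in(1,r]$ equals $w_1(\xi)$ for some $\xi$ of Class IA of degree at most $r+1$. Chen [4] obtained degree exactly $r+1$. Ooto treated approximation of higher degree.

**Ooto's theorem** ([6, Theorem 2.1]). *Let $d\ge1$ be an integer and let $w>2d-1$ be rational. There are positive integers $k_1<k_2<\cdots$ and series $\xi_j$ of Class IA and degree $p^{k_j}+1$ such that $w_n(\xi_j)=w_n^*(\xi_j)=w$ for $1\le n\le d$.*

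Later, Ayadi and Ooto [2] found algebraic series with $w_n\ne w_n^*$. Bell and Bugeaud [3] showed that $w_n^*$ is unchanged if one requires $\alpha\in K_\infty$. I know of no proof of Ooto's theorem other than the original one.

### The result

**Theorem.** *Let $d\ge1$ be an integer, let $w>2d-1$ be rational, and let $r$ be any power of $p$ with*
$$\log r>\frac{(\log w)^2}{\log w-\log(2d-1)}.\tag{1}$$
*Then there is a series $\xi\in K_\infty$ of Class IA and degree exactly $r+1$ over $K$ such that*
$$w_1(\xi)=w_1^*(\xi)=\dots=w_d(\xi)=w_d^*(\xi)=w.$$
*Moreover, there is $c>0$ such that $|f(\xi)|\ge cH(f)^{-w}$ for every nonzero $f\in A[X]$ of degree at most $d$.*

Condition (1) holds for all large $r=p^k$, so this contains Ooto's theorem, with the $k_j$ consecutive integers. For $d=1$, condition (1) reads $r>w$, while Liouville's bound requires $r\ge w$.

### What is new

Three ideas come from earlier work:

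- The continued fractions with $a_{n+s}=a_n^r$ are those of Schmidt and Thakur.
- Finding the degree by factoring over $K_\infty$ follows Ooto, who credits Chen.
- Comparing $f(\xi)$ with the value of $f$ at a convergent is a classical argument, used in [6] following Amou [1].

The proof in [6] rests on twelve auxiliary statements, numbered 3.1–3.12 there. We simplify it in three ways.

1. **The algebraic degree comes from a lower-order term.** Ooto's irreducibility argument needs $p\nmid\deg a_s$. This has to be reconciled with the prescribed growth of the degrees. Doing so takes the density of the numbers $m^y/p^x$ and a construction that tracks powers of $p$ in numerators and denominators [6, Lemma 3.12 and §4]. We take $a_s=b^r+T$ instead. Then $\xi$ has a conjugate $\eta$ with $|\eta+b|=q^{1/r}$, whatever the growth ratios are. The arithmetic constraint on the ratios disappears, and no irreducibility criterion is needed.

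2. **The growth is given by a formula.** Without that constraint, the minimum of two geometric progressions does everything required.

3. **All estimates are exact.** We prescribe the degrees of the denominators of the convergents directly. This removes Thakur's formula for the upper limit of their ratios, its analogue for the lower limit, and the general approximation lemma [6, Lemma 3.4]. A single inequality, proved by induction, bounds all $2d$ exponents from above.

The proof uses no result from the papers cited above.

## 2. Standard facts

We use the following textbook facts.

**(a) Gauss's lemma.** A primitive polynomial in $A[X]$ that divides $f\in A[X]$ over $K$ also divides it in $A[X]$. Moreover, $H(fg)=H(f)H(g)$.

**(b) Norms.** If $z\neq0$ has degree $m$ over $K_\infty$, then $|z|^m$ is the absolute value of its norm. Hence $|z|^m\in q^{\mathbb Z}$.

**(c) Lipschitz bound.** If $f\in A[X]$ and $|x|,|y|\le1$, then $|f(x)-f(y)|\le H(f)|x-y|$, because $|x^i-y^i|\le|x-y|$.

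**(d) Continued fractions.** Let $a_1,a_2,\ldots\in A$ be nonconstant. Put $\xi=[0;a_1,a_2,\dots]$ and $\tau_n=[0;a_{n+1},a_{n+2},\dots]$, so that $1/\tau_{n-1}=a_n+\tau_n$ and $|\tau_{n-1}|=1/|a_n|$. In particular $|\xi|<1$. Define $L_n=Q_nX-P_n\in A[X]$ by
$$L_{-1}=-1,\qquad L_0=X,\qquad L_n=a_nL_{n-1}+L_{n-2},$$
and put $h_n=|a_1\cdots a_n|$, with $h_0=1$. Induction on $n\ge0$ gives
$$P_{n-1}Q_n-P_nQ_{n-1}=\pm1,\qquad |P_n|<|Q_n|=h_n,\qquad L_n(\xi)=-\tau_nL_{n-1}(\xi).\tag{2}$$
Thus $L_n$ is primitive of height $h_n$, and
$$|L_n(\xi)|=\frac1{h_{n+1}},\qquad \Bigl|\xi-\frac{P_n}{Q_n}\Bigr|=\frac1{h_nh_{n+1}}.\tag{3}$$
The values $L_n(\xi)$ are nonzero and tend to $0$, so $\xi\notin K$.

## 3. Proof of the theorem

### Step 1. The construction

Write $r=w^t$ with $t$ real. Condition (1) says that $w(2d-1)^t<r$. Choose a rational $v$ with $2d-1<v<w$ and $wv^t<r$, and put $s=\lceil t\rceil$. Then $s\ge2$ and
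$$wv^{s-1}\le r\le w^s.\tag{4}$$
Define
$$x_i=N\min\{w^i,\ rv^{\,i-s}\}\qquad(0\le i\le s),$$
where $N$ is a positive integer that makes every $x_i$ an integer multiple of $r$. By (4),
$$x_0=N,\qquad x_1=wN,\qquad x_s=rN.$$
We may therefore extend the sequence by $x_{n+s}=rx_n$ for $n\ge0$. Increasing $i$ by one multiplies the two entries of the minimum by $w$ and by $v$. Hence
$$vx_n\le x_{n+1}\le wx_n\qquad(n\ge0),\tag{5}$$
with equality on the right whenever $s\mid n$.

Now put
$$a_i=T^{\,x_i-x_{i-1}}+T\quad(1\le i\le s),\qquad a_{n+s}=a_n^{\,r}\quad(n\ge1),\qquad \xi=[0;a_1,a_2,\dots].$$
Since $x_i-x_{i-1}\ge r\ge2$, we have $\deg a_n=x_n-x_{n-1}$ for all $n\ge1$, and so $h_n=q^{x_n-N}$. With $C=q^{(w-1)N}>1$, the inequalities (5) give
$$h_n^{2d-1}\le h_{n+1}\le Ch_n^{\,w}\qquad(n\ge0),\tag{6}$$
again with equality on the right whenever $s\mid n$.

### Step 2. The series is of Class IA and has degree $r+1$

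The map $x\mapsto x^r$ is a continuous field homomorphism, so $\tau_s=\xi^r$. By (2), $\xi$ is a root of
$$F=X^rL_{s-1}+L_s=(X^r+a_s)L_{s-1}+L_{s-2}.$$
That is, $\xi=(P_{s-1}\xi^r+P_s)/(Q_{s-1}\xi^r+Q_s)$. The determinant is $\pm1$, so $\xi$ is of Class IA.

The polynomial $F$ has degree $r+1$. Its coefficient $Q_s$ of $X$ is larger in absolute value than its leading coefficient $Q_{s-1}$. Hence $F$ has a root $\eta\in\overline{K_\infty}$ with $|\eta|>1$. For $n\ge0$ we have $|L_n(\eta)|=h_n|\eta|$, so the equation $F(\eta)=0$ gives
$$|\eta^r+a_s|=h_{s-2}/h_{s-1}<1.$$
By construction, $a_s=b^r+T$ with $b$ a power of $T$. Thus $|(\eta+b)^r+T|<1$, and therefore
$$|\eta+b|=q^{1/r}.$$

By (b), $\eta+b$ has degree at least $r$ over $K_\infty$, and so does $\eta$. But $\eta$ is a root of $F/(X-\xi)\in K_\infty[X]$, which has degree $r$. This quotient is therefore irreducible over $K_\infty$.

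The minimal polynomial of $\xi$ over $K$ divides $F$ and is divisible by $X-\xi$ in $K_\infty[X]$. Its degree is thus $1$ or $r+1$. Since $\xi\notin K$, it is $r+1$.

### Step 3. The exponents

If $s\mid n$, then (3) and (6) give
$$|L_n(\xi)|=C^{-1}h_n^{-w},\qquad |\xi-P_n/Q_n|=C^{-1}h_n^{-w-1}.$$
Hence $w_1(\xi)\ge w$ and $w_1^*(\xi)\ge w$.

For the upper bounds, we show by induction on $m$ that every nonzero $f\in A[X]$ of degree $m\le d$ satisfies
$$|f(\xi)|\ge C^{-d-m}H(f)^{-w}.\tag{7}$$
Choose $n\ge1$ with $h_{n-1}^d\le H(f)<h_n^d$, and put $\rho=P_n/Q_n$.

*Suppose that $f(\rho)\ne0$.* This includes the case $m=0$. Then $Q_n^df(\rho)$ is a nonzero element of $A$, so $|f(\rho)|\ge h_n^{-d}$. By (c), (3) and (6),
$$|f(\xi)-f(\rho)|\le\frac{H(f)}{h_nh_{n+1}}\le\frac{H(f)}{h_n^{2d}}<h_n^{-d}.$$
The ultrametric inequality and (6) now give
$$|f(\xi)|=|f(\rho)|\ge h_n^{-d}\ge C^{-d}h_{n-1}^{-dw}\ge C^{-d}H(f)^{-w}.$$

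*Suppose that $f(\rho)=0$.* By (a), $f=L_ng$, where $g\in A[X]$ has degree $m-1$ and $H(f)=h_nH(g)$. By (3), (6) and the induction hypothesis,
$$|f(\xi)|=\frac{|g(\xi)|}{h_{n+1}}\ge\frac{C^{-d-m+1}H(g)^{-w}}{Ch_n^{w}}=C^{-d-m}H(f)^{-w}.$$

This proves (7), and with it the last assertion of the theorem, with $c=C^{-2d}$.

Finally, let $\alpha\in\overline K$ have degree at most $d$ and primitive minimal polynomial $f$. If $|\alpha|\le1$, then (c) and (7) give
$$|\xi-\alpha|\ge\frac{|f(\xi)|}{H(f)}\ge cH(\alpha)^{-w-1}.$$
If $|\alpha|>1$, the same lower bound holds because $|\xi-\alpha|>1$.

There are only finitely many polynomials of bounded degree and height. Hence $w_d(\xi)\le w$ and $w_d^*(\xi)\le w$. Since $w_n$ and $w_n^*$ are nondecreasing in $n$, both equal $w$ for $1\le n\le d$. $\qquad\blacksquare$

## 4. An example

Condition (1) was used only to find $v$ and $s\ge2$ satisfying (4), and smaller $r$ may also admit such a choice. Take $p=d=2$, $w=4$, $r=16$, $s=2$, $v=7/2$ and $N=16$. Then $(x_0,x_1,x_2)=(16,64,256)$, so
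$$a_1=T^{48}+T,\qquad a_2=T^{192}+T.$$
The resulting series is a root of
$$(X^{16}+T^{192}+T)\bigl((T^{48}+T)X+1\bigr)+X.$$
It has degree $17$ and satisfies $w_1=w_1^*=w_2=w_2^*=4$.

The terms $+T$ are essential here. Without them we would have $a_{n+1}=a_n^4$ for all $n$. Then $\xi=1/(a_1+\xi^4)$ would have degree at most $5$, although every $h_n$ would be unchanged.

## References

[1] M. Amou, *Approximation to certain transcendental decimal fractions by algebraic numbers*, J. Number Theory 37 (1991), 231–241.

[2] K. Ayadi and T. Ooto, *On quadratic approximation for hyperquadratic continued fractions*, arXiv:1907.08016.

[3] J. Bell and Y. Bugeaud, *Mahler's and Koksma's classifications in fields of power series*, arXiv:2007.10713.

[4] H.-J. Chen, *Distribution of Diophantine approximation exponents for algebraic quantities in finite characteristic*, J. Number Theory 133 (2013), 3620–3644.

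[5] K. Mahler, *On a theorem of Liouville in fields of positive characteristic*, Canad. J. Math. 1 (1949), 397–400.

[6] T. Ooto, *On Diophantine exponents for Laurent series over a finite field*, J. Number Theory 185 (2018), 349–378; arXiv:1611.05719.

[7] W. M. Schmidt, *On continued fractions and Diophantine approximation in power series fields*, Acta Arith. 95 (2000), 139–166.

[8] D. S. Thakur, *Diophantine approximation exponents and continued fractions for algebraic power series*, J. Number Theory 79 (1999), 284–291.
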